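# Phase rules for critical points in multicomponent mixtures with structured interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical points of a mean-field mixture can be described through the features that mediate its interactions. But the known conditions are local, and they do not say which critical points a mixture of $N$ components can have. Here we give exact conditions, including global stability, for critical points of any order with any number $D$ of directions of instability, and we determine how many components these directions require. With attractive features, an equilibrium critical point needs more than $e^{D/2}$ components, and $(1+o(1))e^{D/2}$ suffice. If local stability is enough and $k-1<D$ features are repulsive, it needs at least $(D^2+3k^2)/(2k)$, a bound that is attained asymptotically. For a single direction of instability, we construct equilibrium critical points whose order grows as $N^2$, where earlier constructions reached order $N$.

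## Main text

How many phases can coexist, or merge at a critical point, is traditionally decided by comparing the number of conditions with the number of adjustable parameters [1]. Recent work has extended this reasoning to coexistence in mixtures with many components and designable interactions [2,3]. Much less is known about which critical points actually exist. Ternary mixtures have been analyzed in detail [4]. For a single Ising-like interaction, Ellis and Newman obtained a critical point of order $N$ from $N$ spin values [5].

Graf and Machta [6] treated arbitrary $N$ by decomposing the interaction matrix into features. They expressed the spinodal and ordinary critical points through the variance and skewness of these features and identified two further series of critical points. The first has one direction of instability and obeys a recursion, which they solved for a single feature. The second has $D$ directions of instability. For it they proposed a codimension and gave an example with $D=2$ and $N=6$. Their conditions do not address global stability (see also the review [7]) or the number of components needed to satisfy them.

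In this work we first complete these conditions and then derive sharp existence results. Parameter counting suggests that $D$ can grow as $N^{2/3}$. We show that the true growth is $\log N$, $\sqrt N$ or $N$, depending on the kind of stability required and on the signs of the interactions. All proofs are in the Supplemental Material (SM).

**Mean-field model.** We consider the free energy density $f=\sum_i\rho_i\log\rho_i-\sum_{ij}\rho_i\chi_{ij}\rho_j$ with $\sum_i\rho_i=1$. Fix a composition with all $\rho_i>0$ and write $\langle X\rangle=\sum_i\rho_iX_i$. Any other composition has the form $\rho_i(1+u_i)$ with $u_i\ge-1$ and $\langle u\rangle=0$.

On vectors with zero mean, define the symmetric operator $A$ by $\langle uAu\rangle=2\sum_{ij}\rho_iu_i\chi_{ij}\rho_ju_j$. It has $R$ nonzero eigenvalues $\lambda_\gamma$, with eigenvectors $\phi^{(\gamma)}$ that are orthonormal with respect to $\langle\cdot\rangle$. We call these the features. A feature is attractive if $\lambda_\gamma>0$ and repulsive otherwise, and $R^-$ is the number of repulsive ones. For $R^-=0$, the $\lambda_\gamma$ are the nonzero eigenvalues of the covariance matrix of Ref. [6].

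The free energy measured from its tangent plane at $\rho$ is

$$\Delta f(u)=\langle(1+u)\log(1+u)\rangle-\tfrac12\sum_\gamma\lambda_\gamma\langle\phi^{(\gamma)}u\rangle^2=\langle\psi(u)\rangle+\tfrac12\langle uHu\rangle. \tag{1}$$

Here $H=1-A$ is the Hessian and $\psi(u)=(1+u)\log(1+u)-u-u^2/2=-u^3/6+u^4/12-\dots$. Every symmetric $H$ arises from some $\chi$.

A *critical point* is a composition with $\Delta f\ge0$ near $u=0$ and $D=\dim\ker H\ge1$. It is an *equilibrium* critical point if $\Delta f\ge0$ everywhere, so that no phase separation preempts it.

Fixing $D$ coordinates $m$ along $\ker H$ and minimizing locally over the others gives the Landau function $L(m)$. The point has *type* $(D,n)$ if the Taylor series of $L$ starts with a positive definite form of degree $2n$, and we call $n$ its order. The two series of Ref. [6] correspond to the types $(1,n)$ and $(D,2)$.

**Thermodynamic stability and critical points.**

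*Conditions for all types.* Let $\lambda_1=\dots=\lambda_D=1$, let all other eigenvalues be below 1, and set $E=\sum_{\gamma\le D}\theta_\gamma\phi^{(\gamma)}$. Define $T_j(\theta)$ as a sum over trees with $j$ labeled leaves and inner vertices of degree at least three:

- Each leaf carries $E$.
- Each inner edge carries $\phi^{(\gamma)}$ at both ends and a factor $g_\gamma=\lambda_\gamma/(1-\lambda_\gamma)$, summed over $\gamma>D$.
- Each inner vertex contributes the joint cumulant $\kappa$ of the vectors that meet there.

For example,

$$T_3=\kappa(E,E,E),\qquad T_4=\kappa(E,E,E,E)+3\sum_{\gamma>D}g_\gamma\,\kappa(E,E,\phi^{(\gamma)})^2 .$$

We also write $K(\theta)=\log\langle\exp\sum_{\gamma\le R}\theta_\gamma\phi^{(\gamma)}\rangle$ and split its argument into attractive and repulsive parts $\theta^\pm$.

**Result 1.** *The composition is a critical point of type $(D,n)$ if and only if*

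$$T_3=\dots=T_{2n-1}\equiv0\quad\text{and}\quad T_{2n}(\theta)<0\ \text{ for }\theta\neq0. \tag{2}$$

*It is an equilibrium state if and only if*

$$\min_{\theta^-}\Big[K(\theta)-\sum_\gamma\frac{\theta_\gamma^2}{2\lambda_\gamma}\Big]\le0\quad\text{for all }\theta^+. \tag{3}$$

Equation 2 replaces the recursion of Ref. [6] by a closed form that covers both series and both signs of interaction. The tools behind Result 1 are standard: the tree expansion of a stationary value, and the Legendre duality used for Curie–Weiss models [5] and moment free energies [8].

Type $(D,n)$ requires

$$\binom{D+2n-1}{D}-D-1 \tag{4}$$

Taylor coefficients of $L$ to vanish. We call a point *regular* if these coefficients have independent derivatives with respect to $(\rho,\chi)$, so that Eq. 4 is the codimension near it. Regular equilibrium points of every type exist with $N=n^D$; see SM. For $n=2$ this establishes the independence assumed in Ref. [6]. The same construction gives equilibrium critical points with $q$-state Potts symmetry for every $q$, which that work left open for $q\geq4$.

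*Equilibrium critical points.* Global stability is far more restrictive than Eq. 4 suggests. Let $S=-\sum_i\rho_i\log\rho_i$ be the mixing entropy, and let $N_{\rm eq}(D,n)$ be the smallest number of components of an equilibrium critical point of type $(D,n)$ with only attractive features.

**Result 2.** *Every equilibrium state satisfies $\sum_\gamma\lambda_\gamma<2S$. With attractive features, every equilibrium critical point therefore has*

$$D<2S\le2\log N. \tag{5}$$

*This bound is sharp. As $D\to\infty$ at fixed $n$,*

$$N_{\rm eq}(D,2)=(1+o(1))\,e^{D/2},\qquad \log N_{\rm eq}(D,n)=D/2+O(\sqrt D). \tag{6}$$

*Among mixtures with $R=D$, the minimal number for type $(D,n)$ is $(1+o(1))N_*$, where $N_*=\sum_\nu w_\nu e^{y_\nu/2}$. Here $(y_\nu,w_\nu)$ is the quadrature rule of degree $n-1$ for the $\chi^2_D$ distribution, of Gauss type for even $n$ and of Gauss–Radau type with a node at zero for odd $n$.*

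The lower bound compares the mixture with droplets of pure components. It is a precise version of the known fact that isotropic subgaussian vectors need exponentially large support [9]. The main content is the converse. Product constructions need $n^D$ components, whereas the optimal exponential rate is $\sqrt e\approx1.65$ at every order. For $R=D$, a tricritical point costs asymptotically only a factor $e$ more than an ordinary one.

We reach these values with random feature vectors on spherical shells. The pure droplets then act as nearly independent competitors, much like the states of the random energy model [10].

*Locally stable critical points.* If metastable points are admitted, as in Ref. [6], the number of components becomes polynomial in $D$.

**Result 3.** *Every critical point satisfies*

$$N\ge\frac{D^2+3k^2}{2k},\qquad k=\min(R^-+1,\,D). \tag{7}$$

*Conversely, for all $1\le k\le D$ there is a critical point of type $(D,2)$ with $R^-=k-1$ and $N\le32D^2/k$. If $D/k=4^p-1$ for an integer $p\geq1$, there is one with $N=(D+k)^2/(2k)$. If $k=D$, there is an equilibrium one with $N=2D$.*

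The constant in Eq. 7 is thus asymptotically optimal for large $D/k$, and the bound is exact for $k=D$. The case $k=D$ of the inequality parallels Möller's bound for cubature of degree three [11]. The scaling $D\sim\sqrt N$ at $k=1$ parallels the size of Euclidean sections of $\ell_4^N$ [12]. Our proof uses Lewis's choice of basis [13]. The construction uses Kerdock codes [14], which Levenshtein applied in a similar way to spherical designs (see [15]).

*Higher-order critical points.* Repulsion also allows very high orders along a single direction of instability.

**Result 4.** *Let $N=5(2^p-1)$ with $p\ge1$. For every $n$ with*

$$2\le n\le (N+5)^2/50, \tag{8}$$

*some interaction matrix makes the equimolar mixture a regular equilibrium critical point of type $(1,n)$.*

The pair $(\rho,\chi)$ has $(N-1)(N+2)/2$ effective parameters, so a regular point has $2n-2\le(N-1)(N+2)/2$. The largest order of a regular critical point therefore grows as $N^2$.

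In our construction, each of several pairs of components squares a quantity. Together they generate about $\sqrt n$ powers of the order parameter, with exponents forming the thin additive basis of Raikov and Stöhr [16]. Pairwise interactions among these powers then control all $2n-2$ Landau coefficients.

**Model extensions.** For components of sizes $l_i$, the entropy term becomes $\sum_i(\rho_i/l_i)\log\rho_i$. Equation 7 holds unchanged. Equation 5 becomes

$$D<2S+2(l_w/l_n-1), \tag{9}$$

where $l_w=\sum_i\rho_il_i$ and $1/l_n=\sum_i\rho_i/l_i$; see SM.

**Discussion.** For $N=1000$, comparing Eq. 4 with the number of parameters would allow up to 142 directions of instability. With attractive features there can be at most 44, and at most 13 in equilibrium. With enough repulsive features there can be exactly 500, even in equilibrium. Counting overestimates the first two numbers because it ignores stability. It underestimates the third because symmetry makes many conditions redundant.

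Equation 5 involves the entropy of the composition, so trace components add little to the bound. A mean-field mixture of equally sized components with more than $2S$ soft modes must either be metastable or have repulsive features.

Three questions remain open. We have not determined the minimal $N$ in equilibrium when $0<R^-<D-1$. We do not know whether quadratic order is possible with attractive features alone. Finally, our upper bound on $n$ applies only to regular points.

# Supplemental Material

Sections S1–S4 prove Results 1–4 in turn. Section S5 treats components of different sizes. Two elementary formulas that are used repeatedly are collected in Section S6.

## S1 Conditions in feature space

### S1.1 Choice of coordinates

To define $L$, we may fix any $D$ linear functions of $\delta\rho=\rho u$ that are independent on $\ker H$. The Hessian is positive definite in the remaining directions, so $L$ is analytic and the minimizers form a surface tangent to $\ker H$.

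For two such choices, evaluating the second set of coordinates on the first surface gives a local diffeomorphism $m'(m)$ with $L'(m'(m))\le L(m)$. The same holds with the roles exchanged. Hence the property $L\asymp|m|^{2n}$, which defines the type, does not depend on the choice.

Letting the coordinates move with a parameter changes the derivative of $L$ with respect to that parameter by $\nabla L\cdot O(|m|)=O(|m|^{2n})$. This does not affect regularity.

### S1.2 Tree formula

Set $m_\gamma=\langle\phi^{(\gamma)}u\rangle$ for $\gamma\le R$. Minimizing the entropy term of Eq. 1 at fixed $m$ gives the Legendre transform $K^*(m)$. Thus $L$ is the local minimum of $K^*(m)-\frac12\sum_\gamma\lambda_\gamma m_\gamma^2$ over the $m_\gamma$ with $\gamma>D$.

Write $\frac12\lambda m^2$ as the stationary value of $\zeta m-\zeta^2/(2\lambda)$. The local Legendre transform of $L+\frac12\sum_{\gamma\le D}m_\gamma^2$ is then

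$$\tilde K(\theta)=\operatorname*{stat}_\zeta\Big[K(\theta,\zeta)-\sum_{\gamma>D}\frac{\zeta_\gamma^2}{2\lambda_\gamma}\Big]=\frac{|\theta|^2}{2}+\operatorname*{stat}_\zeta\Big[U(\theta,\zeta)-\sum_{\gamma>D}\frac{\zeta_\gamma^2}{2g_\gamma}\Big],$$

where $U$ collects the cumulants of degree at least three.

The stationary point obeys $\zeta_\gamma=g_\gamma\,\partial U/\partial\zeta_\gamma$. Iterating this equation expresses $\zeta$ as a sum over rooted trees. Consequently $\theta\cdot\nabla\tilde K-|\theta|^2=\theta\cdot\nabla_\theta U$ is the sum over trees with one marked leaf, and

$$\tilde K(\theta)=\tfrac12|\theta|^2+\sum_{j\ge3}T_j(\theta)/j!.$$

Two Legendre conjugate functions with quadratic part $\frac12|\cdot|^2$ have opposite leading corrections. So $L$ starts with $-T_j/j!$ for the first nonzero $T_j$, which proves Eq. 2.

### S1.3 Global stability

The term $-\frac12\lambda m^2$ is the minimum of $\theta^2/(2\lambda)-\theta m$ over $\theta$ if $\lambda>0$, and the maximum if $\lambda<0$. After this substitution, Eq. 1 is convex in $u$, which ranges over a compact convex set, and concave in $\theta^-$. The minimax theorem lets us minimize over $u$ first. The Gibbs variational formula then gives

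$$\min_u\Delta f=\inf_{\theta^+}\max_{\theta^-}\Big[\sum_\gamma\frac{\theta_\gamma^2}{2\lambda_\gamma}-K(\theta)\Big],$$

which proves Eq. 3.

We will often use the case $R=D$. Take vectors $x_i\in\mathbb R^D$ with zero mean and unit covariance, and set $\chi_{ij}=x_i\cdot x_j/2$. Then $\tilde K=K$. The mixture is an equilibrium critical point of type $(D,n)$ exactly if

- the moments of $x$ agree with those of a standard Gaussian up to degree $2n-1$;
- $\langle(\theta\cdot x)^{2n}\rangle$ is below the Gaussian value for all $\theta\ne0$;
- $Z(\theta):=\langle e^{\theta\cdot x}\rangle\le e^{|\theta|^2/2}$ for all $\theta$.

### S1.4 Codimension and Potts symmetry

The $n$-point Gauss–Hermite rule matches the Gaussian moments up to degree $2n-1$. By Eq. S9, all its higher even moments are smaller than the Gaussian ones. It therefore meets the three conditions above for $D=1$ [5], and its $D$-fold product meets them with $N=n^D$.

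To show regularity, vary the $\rho_i$ and $x_i$. The coefficients of $L$ of degrees $2,\dots,2n-1$ are related to the cumulants of these degrees by an invertible triangular map. So it suffices to show that the moments of degree at most $2n-1$ vary independently.

If they did not, a nonzero polynomial $P$ of degree at most $2n-1$ would vanish on the grid together with its gradient. Division by the Hermite polynomials gives

$$P=P_0+\sum_a\mathrm{He}_n(x_a)P_a,$$

where $P_0$ and all $P_a$ have degree below $n$ in each variable. Vanishing on the grid forces $P_0=0$. Since the zeros of $\mathrm{He}_n$ are simple, vanishing of the gradient then forces $P_a=0$. This is a contradiction.

Finally, project the $q$-fold product onto the hyperplane $\sum_ax_a=0$. This restricts $\theta$ to that hyperplane and preserves all three conditions. The result is an equilibrium critical point of type $(q-1,n)$ that is invariant under all permutations of the $q$ coordinates.

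## S2 Equilibrium critical points

### S2.1 Lower bounds

A pure phase is never a minimizer of $\Delta f$, because the entropy has infinite slope there. In equilibrium, the pure phase of component $i$ therefore satisfies

$$\Delta f=-\log\rho_i-\tfrac12\sum_\gamma\lambda_\gamma\big(\phi_i^{(\gamma)}\big)^2>0. \tag{S1}$$

Averaging with the weights $\rho_i$ gives $\sum_\gamma\lambda_\gamma<2S$, and hence Eq. 5.

For $R=D$, Eq. S1 reads $\rho_ie^{|x_i|^2/2}<1$, so $N>\langle e^{|x|^2/2}\rangle$. At type $(D,n)$, the first $n-1$ moments of $|x|^2$ are those of $\chi^2_D$. Equation S9 with $g(y)=e^{y/2}$ then gives $N>N_*$.

### S2.2 A reference distribution on spherical shells

From now on $n$ is fixed, $D$ is large, and $c$ denotes positive constants.

The positive nodes $y_\nu$ are twice the zeros of the Laguerre polynomial of degree $\lfloor n/2\rfloor$ with parameter $\alpha$. Here $\alpha=D/2-1$ for even $n$ and $\alpha=D/2$ for odd $n$. The corresponding Jacobi matrix has diagonal entries $\alpha+O(1)$ and off-diagonal entries $O(\sqrt\alpha)$. Hence $y_\nu=D+O(\sqrt D)$. Together with Jensen's inequality this gives

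$$e^{D/2}\le N_*\le e^{D/2+O(\sqrt D)},$$

with $N_*=e^{D/2}$ for $n=2$. For $n=3$ the nodes are $0$ and $D+2$, so $N_*=(1+o(1))e^{D/2+1}$. It remains to construct a mixture with $(1+o(1))N_*$ components.

Let $\mu$ spread the weight $w_\nu$ uniformly over the sphere $|x|^2=y_\nu$. With $s=|\theta|^2/2$, its generating function is

$$\bar Z(\theta)=\sum_j\beta_j\frac{s^j}{j!},\qquad\beta_j=\frac{\sum_\nu w_\nu y_\nu^j}{D(D+2)\cdots(D+2j-2)}.$$

By Eq. S9, $\beta_j=1$ for $j<n$ and $\beta_j\le1$ for all $j$. The quadrature error for $y^n$ is the Laguerre norm $2^n\lfloor n/2\rfloor!\,\Gamma(\lfloor n/2\rfloor+\alpha+1)/\Gamma(D/2)$, which is at least 1. Therefore

$$\bar Z(\theta)\le e^s-(D+2n)^{-n}s^n/n!. \tag{S2}$$

For $j\ge D/1600$, at least $\lfloor j/2\rfloor$ factors in the denominator of $\beta_j$ are at least $D(1+1/1600)$. Thus

$$\beta_j\le(1+O(D^{-1/2}))^j\,(1+1/1600)^{-\lfloor j/2\rfloor}\le e^{-cD}.$$

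Now $e^{-s}\bar Z$ is the average of $\beta_j$ over a Poisson variable $j$ of mean $s$. This variable falls below $s/2$ with probability at most $e^{-s/8}$. Hence

$$e^{-s}\bar Z(\theta)\le e^{-cD}\quad\text{for }|\theta|\ge r:=\sqrt D/20. \tag{S3}$$

### S2.3 The finite mixture

On each shell with $y_\nu>0$, draw

$$M_\nu=\big\lceil e^{D/4}+\tfrac12(1+1/D)\,w_\nu e^{y_\nu/2}\big\rceil$$

independent uniform points and add their antipodes. Give each the provisional density $\rho_i^0=w_\nu/(2M_\nu)$. For odd $n$, the node at zero supplies one more component at the origin. Then $N=(1+o(1))N_*$, and on the shells

$$a_i:=\rho_i^0e^{|x_i|^2/2}\le(1+1/D)^{-1}.$$

Each of the events used below has probability tending to one, so a suitable choice of points exists.

*Matching the moments.* On a given shell, let $P(x)=(1,P_1(x),\dots)$ be an orthonormal basis of the even polynomials of degree at most $2n-2$. It has $\ell\le(D+1)^{2n}$ entries, and $|P(x)|^2=\ell$ by rotation invariance. The sample Gram matrix $G=M_\nu^{-1}\sum_iP(x_i)P(x_i)^T$ satisfies $\mathbb E\|G-1\|_F^2\le\ell^2e^{-D/4}$.

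Multiply the densities of $\pm x_i$ by $P(x_i)^TG^{-1}(1,0,\dots,0)^T$. The corrected densities integrate every entry of $P$ exactly, and they integrate odd polynomials exactly by symmetry. All moments up to degree $2n-1$ are now those of $\mu$, and hence Gaussian. By Markov's inequality, all correction factors lie within $e^{-D/9}$ of 1.

*Small fields.* Let $\Delta_j$ be the difference between the $j$-th moment tensors of the mixture and of $\mu$. Before the correction, $\mathbb E\|\Delta_j\|_F\le(2D)^{j/2}e^{-D/8}$. The correction changes $\Delta_j$ by at most $(2D)^{j/2}e^{-D/9}$. Applying Markov's inequality to the whole sum gives

$$\sum_j\|\Delta_j\|_F\,r^j/j!\le2e^{\sqrt2D/20-D/9}\le2e^{-D/25}.$$

Since $\Delta_j=0$ for $j<2n$ and $r\geq1$, we have $|Z-\bar Z|\le2e^{-D/25}|\theta|^{2n}$ for $|\theta|\le r$. This is much smaller than the gap in Eq. S2. So $Z\le e^s-c_D|\theta|^{2n}$ for $|\theta|\le r$, with some $c_D>0$. In particular, the point has type $(D,n)$.

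*Large fields.* For $|\theta|\ge r$ we use

$$e^{-s}Z(\theta)=\sum_i\rho_ie^{|x_i|^2/2}\,e^{-|\theta-x_i|^2/2}.$$

A component at the origin contributes at most $e^{-s}\le e^{-D/800}$.

A spherical cap of angular radius $\vartheta\le\pi/2$ has measure at most $\sin^{D-1}\vartheta$. So two independent points lie within $\sqrt D/3$ of each other with probability at most $3^{-D}e^{O(\sqrt D)}$. There are $e^{D+O(\sqrt D)}$ pairs and $e<3$, so we may assume that no two points are this close.

For every $\theta$, at most one point on the shells then has a Gaussian factor $e^{-|\theta-x_i|^2/2}$ above $b=e^{-D/72}$. Its contribution, with provisional densities, is at most $(1+1/D)^{-1}$. The others contribute at most

$$X(\theta)=\sum_ia_i\min\big(b,\,e^{-|\theta-x_i|^2/2}\big).$$

Grouped into antipodal pairs, $X$ is a sum of independent terms in $[0,2b]$. Its mean is at most $e^{-cD}$ by Eq. S3. The bound $\mathbb E\,e^{X/(2b)}\le e^{(e-1)\mathbb EX/(2b)}$ gives

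$$\Pr\big(X>2\,\mathbb EX+\sqrt b\big)\le\exp\big(-\tfrac12e^{D/144}\big).$$

We take a union bound over a net of mesh $e^{-D}$ in $r\le|\theta|\le D$, which has $e^{O(D^2)}$ points. The Lipschitz constant of $X$ is at most $N$, so $X\le e^{-cD}$ throughout this region. For $|\theta|>D$ we have $X\le Ne^{-D^2/4}$. Altogether,

$$e^{-s}Z(\theta)\le(1+e^{-D/9})\big[(1+1/D)^{-1}+e^{-cD}\big]<1 .$$

The critical point is globally stable, which completes the proof of Result 2.

## S3 Locally stable critical points

### S3.1 Lower bound

For $E\in V=\ker H$ and $\langle w\rangle=0$, Eq. 1 gives

$$\Delta f(tE+t^2w)=-\frac{t^3}{6}\langle E^3\rangle+t^4\Big[\frac{\langle E^4\rangle}{12}-\frac{\langle E^2w\rangle}{2}+\frac{\langle wHw\rangle}{2}\Big]+O(t^5). \tag{S4}$$

Local stability forces $\langle E^3\rangle=0$. By polarization, all third moments on $V$ vanish.

Let $\Pi$ be the orthogonal projector onto the span of the constant vector and the repulsive features. Its rank is $R^-+1$. If $\Pi w=0$, then $\langle wHw\rangle\le\langle w^2\rangle$. Choosing $w=\frac12(1-\Pi)E^2$ in Eq. S4 yields

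$$\langle E^4\rangle\le3\big\langle(\Pi E^2)^2\big\rangle\quad\text{for all }E\in V. \tag{S5}$$

A basis of $V$ assigns a vector $x_i\in\mathbb R^D$ to each component. Following Lewis [13], minimize $\langle|x|^4\rangle$ over changes of basis with determinant one. The minimum exists because $\langle|Tx|^4\rangle$ is coercive in the matrix $T$. Stationarity, followed by a rescaling, gives $\langle|x|^2xx^T\rangle=1$.

Define the operator

$$(Mg)_i=\sum_j\rho_j(x_i\cdot x_j)^2g_j .$$

It is symmetric and positive semidefinite with respect to $\langle\cdot\rangle$, and it has three further properties.

1. $\operatorname{Tr}M=\langle|x|^4\rangle=D$.
2. Its rank is at most $N-D$, since $M$ annihilates $V$ by the vanishing of third moments.
3. Its eigenvalues $\mu_1\ge\mu_2\ge\dots$ are at most 1. Indeed, for nonzero $x_i,x_j$ we have $2g_ig_j\le g_i^2|x_j|^2/|x_i|^2+g_j^2|x_i|^2/|x_j|^2$. Combined with $\sum_j\rho_j(x_i\cdot x_j)^2|x_j|^2=|x_i|^2$, this gives $\langle gMg\rangle\le\langle g^2\rangle$.

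These properties imply $N-D\ge D$, which is Eq. 7 for $k=D$.

Now let $k=R^-+1<D$. Apply Eq. S5 to $E=x_j\cdot x$ and average over $j$ with the weights $\rho_j$. The result is

$$\operatorname{Tr}M^2\le3\operatorname{Tr}(\Pi M^2)\le3\sum_{a\le k}\mu_a^2 .$$

Hence $\sum_{a>k}\mu_a^2\le2k$, while $\sum_{a>k}\mu_a\ge D-k$. At most $N-D-k$ of these eigenvalues are nonzero. The Cauchy–Schwarz inequality gives

$$(D-k)^2\le2k(N-D-k),$$

which rearranges to Eq. 7.

### S3.2 Constructions

For $p\ge2$, the Kerdock code has length $4^p$, size $4^{2p}$ and dual distance 6 [14]. Any five of its coordinates are therefore independent unbiased signs. Keep the words that start with $+1$ and delete that coordinate. This leaves $(d+1)^2/2$ sign vectors of length $d=4^p-1$ in which any four coordinates are independent and unbiased. For $p=1$, take all eight sign vectors of length three.

Form an equimolar mixture of $k$ blocks, each a copy of this list. Select between 1 and $d$ coordinates in each block, $D$ in total, and extend them by zero outside their block. Let $V$ be their span. Choose

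- $H=0$ on $V$;
- $H=6d$ on the vectors of zero mean that are constant on each block;
- $H=1$ on the orthogonal complement.

Then $R^-=k-1$, and $\Pi$ averages over blocks.

If $E\in V$ has the coefficient vector $\theta_b$ in block $b$, then $\langle E^3\rangle=0$ and

$$\langle(\Pi E^2)^2\rangle=\frac1k\sum_b|\theta_b|^4,\qquad\langle E^4\rangle=\frac1k\sum_b\Big(3|\theta_b|^4-2\sum_a\theta_{ba}^4\Big).$$

Minimizing Eq. S4 over $w$ shows that the quartic term of $L$ is at least

$$\frac1{24}\Big[\Big(3-\frac{3}{6d}\Big)\langle(\Pi E^2)^2\rangle-\langle E^4\rangle\Big]\ge\frac1{24k}\Big(\frac2d-\frac1{2d}\Big)\sum_b|\theta_b|^4 .$$

So the point has type $(D,2)$, with $N=k(d+1)^2/2$. For $D=kd$ this equals $(D+k)^2/(2k)$. In general, the smallest admissible $d\ge D/k$ has $d+1\le4\lceil D/k\rceil$, so $N\le32D^2/k$.

For $k=D$, use blocks of two components with signs $\pm1$ and $d=1$. Writing $u=w_b\pm(1+w_b)\sigma_b$ in block $b$, Eq. S10 gives

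$$\Delta f\ge\frac1{2D}\sum_b\Big(\frac{\sigma_b^4}{12}+w_b^2\Big)\ge0$$

for all compositions. This completes the proof of Result 3.

## S4 Critical points of quadratic order

### S4.1 A polynomial limit

Take an equimolar mixture of $J$ pairs and one solvent, so that $N=2J+1$. For $\epsilon>0$, introduce coordinates $(e,v)\in\mathbb R^{2J}$ by

$$u_{j\pm}=\tfrac13\epsilon^2v_j\pm\epsilon e_j,\qquad u_0=-\tfrac23\epsilon^2\sum_jv_j .$$

For any quadratic form $Q(e,v)$, we can choose $\chi$ such that $\frac12\langle uHu\rangle=\epsilon^4Q/(6N)$. Then

$$F:=\frac{6N}{\epsilon^4}\Delta f=\frac6{\epsilon^4}\sum_i\psi(u_i)+Q=\sum_j(e_j^4-2v_je_j^2)+Q+O(\epsilon^2). \tag{S6}$$

On bounded sets, $F$ is analytic in $(\epsilon,e,v)$ near $\epsilon=0$.

Let $P=4^p$, and let $B$ consist of the nonempty sums of distinct numbers from $1,4,\dots,4^{p-1}$. Set $\mathcal A=B\cup2B$, and let $B'$ be the multiples of 4 in $B$. All elements of $\mathcal A$ are below $P$. Inspecting binary digits gives three facts.

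1. If $a\in\mathcal A$, then $2a\in\mathcal A$ or $2a\ge P$. Also $P/2\in\mathcal A$.
2. Each $a>1$ in $\mathcal A$ is twice an element of $\mathcal A$ or equals $b+1$ with $b\in B'$.
3. Each integer $2\le s<P$ is a sum $a_s+a_s'$ of two elements of $\mathcal A$.

For the last fact, separate the even and odd binary positions of $s$. If only one kind occurs, split off one digit, or halve $s$ if it has only one.

We use one pair $(e_j,v_j)=(z_a,v_a)$ for each $a\in\mathcal A$ and one pair $(z_b',v_b')$ for each $b\in B'$. Then $J=5\cdot2^{p-1}-3$ and $N=5(2^p-1)$, so $P/2=(N+5)^2/50$. With $z_s:=0$ for $s\ge P$, define

$$Q_0=\sum_{a\in\mathcal A}(v_a-z_{2a})^2+\sum_{b\in B'}\big[(v_b'-z_2-2z_{b+1}-z_{2b})^2+(z_b'-z_1-z_b)^2\big],$$

$$Q=|v|^2+\Lambda Q_0+\eta z_{P/2}^2+\sum_{s=2}^{P-1}c_s\,z_{a_s}z_{a_s'},\qquad\Lambda=8+3J .$$

At $\epsilon=0$ and $c=0$, the function $F$ is a sum of squares:

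$$F_\eta=\sum_j(e_j^2-v_j)^2+\Lambda Q_0+\eta z_{P/2}^2 .$$

Suppose the variables are bounded and $F_\eta\le\delta^2$. Then $z_{2a}=z_a^2+O(\delta)$ and $z_{b+1}=z_1z_b+O(\delta)$. With $t=z_1$, fact 2 and induction give

$$z_a=t^a+O(\delta)\quad\text{for all }a\in\mathcal A. \tag{S7}$$

For $\eta>0$, a zero of $F_\eta$ thus has $t^{P/2}=z_{P/2}=0$, and so it is the origin.

### S4.2 Tuning the Landau coefficients

By fact 2, the quadratic form $|v|^2+\Lambda Q_0$ is positive definite on $z_1=0$. So for small $\eta$, $\epsilon$ and $c$, minimizing $F$ at fixed $z_1=t$ defines a function $L(t)$ that is analytic in $t$ and in the parameters, on a common neighborhood of the origin.

First set $\epsilon=0$ and $c=0$. Along the trial curve $z_a=t^a$, $z_b'=t+t^b$, $v_j=e_j^2$, fact 1 gives $F_\eta=\eta t^P+O(t^{2P})$.

For $\eta=0$ this shows $L=O(t^{2P})$. By Eq. S7, the minimizer has $z_a=t^a+O(t^P)=t^a(1+O(t))$. Hence

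$$\partial L/\partial c_s=z_{a_s}z_{a_s'}=t^s(1+O(t)).$$

The Jacobian of the Taylor coefficients $L_2,\dots,L_{P-1}$ with respect to $c_2,\dots,c_{P-1}$ is therefore triangular with unit diagonal. We fix $\eta>0$ so small that it remains invertible.

For this $\eta$, the trial curve gives $L=O(t^P)$. Equation S7 gives $t^{P/2}=z_{P/2}+O(\sqrt L)=O(\sqrt L)$. So $L=\ell t^P+O(t^{P+1})$ with $\ell>0$.

By the implicit function theorem, for small $\epsilon>0$ there is $c(\epsilon)\to0$ such that

$$L(t)=\epsilon t^{2n}+(\ell+o(1))\,t^P+O(t^{P+1}), \tag{S8}$$

where the first term is omitted if $2n=P$. The remainder is uniform in $\epsilon$. This is a critical point of type $(1,n)$, and it is regular because the Jacobian remains invertible.

### S4.3 Global stability

By Eq. S8, $F\ge0$ in a neighborhood of the origin that does not depend on $\epsilon$. On any compact set away from the origin, $F$ converges uniformly to $F_\eta>0$. It remains to control large $(e,v)$ uniformly in $\epsilon$.

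For one pair, apply Eq. S10 with $w=\epsilon^2v/3$ and write $\sigma=\epsilon\tau$. Then $e=\tau+\epsilon\sigma v/3$, so $e^2\le2\tau^2+\frac29\epsilon^2v^2$. For any $0<\Gamma\le3/\epsilon^2$, the entropic contribution of the pair to $F$ is at least

$$\tfrac12\tau^4-\tfrac{10}3v^2\ge2\Gamma\tau^2-2\Gamma^2-\tfrac{10}3v^2\ge\Gamma e^2-4v^2-2\Gamma^2 .$$

Since $\psi(u)\ge-u^2/2$, the solvent contributes at least $-\frac43J|v|^2$.

In $Q_0$, each $v_j$ appears in a square together with a linear function of $e$. Hence $Q_0\ge\frac12|v|^2-C|e|^2$ for a constant $C$. Choosing $\Gamma=1+\Lambda C$ gives, for small $\epsilon$ and $c$,

$$F\ge\tfrac12\big(|e|^2+|v|^2\big)-2J\Gamma^2$$

for all admissible compositions. This is positive outside a fixed ball, which completes the proof of Result 4.

## S5 Components of different sizes

Redefine $\langle X\rangle=\sum_i(\rho_i/l_i)X_i$. The last expression in Eq. 1 remains valid, and incompressibility becomes $\langle lu\rangle=0$. The proof in Section S3.1 does not use the normalization of the weights. It applies with the constant vector replaced by $l$, which gives Eq. 7.

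For attractive features, the pure phase of component $i$ now satisfies

$$-\frac{\log\rho_i+1}{l_i}+\frac1{l_n}-\frac12\sum_\gamma\lambda_\gamma\Big(\frac{\phi^{(\gamma)}_i}{l_i}-\langle\phi^{(\gamma)}\rangle\Big)^2>0 .$$

Multiply by $\rho_il_i$ and sum over $i$. Since $\langle l\phi^{(\gamma)}\rangle=0$, each square sums to $1+l_w\langle\phi^{(\gamma)}\rangle^2\ge1$. This gives Eq. 9.

## S6 Useful formulas

**Quadrature error.** Let $\pi$ be the monic polynomial with a double zero at each node of a quadrature rule, except for a simple zero at the Radau node $0$. Let $d$ be its degree. If the rule reproduces the moments of a random variable $Y$ up to degree $d-1$, then

$$\mathbb E\,g(Y)-\sum_\nu w_\nu g(y_\nu)=\frac1{d!}\,\mathbb E\big[g^{(d)}(\xi)\,\pi(Y)\big], \tag{S9}$$

where $\xi$ lies in the convex hull of $Y$ and the nodes.

*Proof:* The rule is exact for the Hermite interpolant of $g$ at the zeros of $\pi$. The right-hand side is the expected interpolation remainder.

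We use $d=2n$ for the Gauss–Hermite rule, and $d=n$ with $Y\ge0$ for the $\chi^2_D$ rules. In both cases $\pi(Y)\ge0$.

**Entropy of a pair.** For $w\ge-1$, $|\sigma|\le1$ and $u_\pm=w\pm(1+w)\sigma$,

$$\psi(u_+)+\psi(u_-)\ge\frac{\sigma^4}{12}-5w^2. \tag{S10}$$

*Proof:* We use $(1+w)\log(1+w)\ge w$ and $\sum_\pm(1\pm\sigma)\log(1\pm\sigma)\ge\sigma^2+\sigma^4/6$. These give

$$\psi(u_+)+\psi(u_-)\ge(1+w)\frac{\sigma^4}{6}-w(1+w)\sigma^2-w^2\ge\frac{\sigma^4}{6}-|w|\sigma^2-2w^2 .$$

The claim follows from $|w|\sigma^2\le\sigma^4/12+3w^2$.
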